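# Two-layer ReLU networks attain the Bubeck–Li–Nagaraj robustness tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubeck, Li and Nagaraj conjectured that $n\le d^{O(1)}$ random labelled points in $\mathbb R^d$ can be interpolated by a two-layer network with $k$ neurons and Lipschitz constant $O(\sqrt{n/k})$, whenever $n/d\lesssim k\lesssim n$. We prove this conjecture with ReLU neurons and no logarithmic loss. We also show that no activation function, with weights of any size, can improve the bound by more than a factor $O(\sqrt{\log d})$. The construction starts from the Gram matrix method that Tulsiani and Wu used for ellipsoid fitting.

## 1. Introduction

A two-layer network of width $k$ with activation $\psi$ is a function
$$f(x)=\sum_{\ell=1}^k a_\ell\,\psi(w_\ell\cdot x+b_\ell).$$
Let $x_1,\dots,x_n$ be i.i.d., either uniform on $S^{d-1}$ or $N(0,I_d/d)$, with independent random signs $y_i$ as labels. Bubeck, Li and Nagaraj [BLN] conjectured that the following hold with high probability.

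- **Conjecture 1.** Every width-$k$ network with $f(x_i)=y_i$ for all $i$ has $\operatorname{Lip}_{S^{d-1}}(f)\ge c\sqrt{n/k}$.
- **Conjecture 2.** If $n\le d^{O(1)}$ and $Cn/d\le k\le Cn$, then for some activation there is such a network with $\operatorname{Lip}_{S^{d-1}}(f)\le C\sqrt{n/k}$.

### Previous results

Conjecture 2 is proved in [BLN] for $k=n$, and for $k=1$ with $n\le cd$. For $k\ge Cn\log n/d$, that paper obtains the weaker bound $O((n/k)\log d)$. It also obtains an approximate fit with the conjectured Lipschitz constant when $n\log n\asymp d^p$ and $k\asymp d^{p-1}$ for an even integer $p$. Shmalo [Sh] gives an $O(1)$-Lipschitz interpolant of width $2n$. Bombari, Kiyani and Mondelli [BKM] bound a different quantity, the sensitivity of linearized networks.

Bubeck and Sellke [BS] proved Conjecture 1 up to a logarithm for polynomially bounded weights. For unbounded weights and piecewise linear activations, Shmalo [Sh] proved the lower bound $c\sqrt{n/(k\log(Cknd))}$. For general activations with unbounded weights, bounds of the conjectured order were known only for $n\approx d$ [BLN] or for very small width [Sh].

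### New results

**Theorem 1.** For every $p\ge1$ there is a constant $C_p$ with the following property. Let $n\le d^p$ and $\max(2,C_pn/d)\le k\le n$, and fix $y\in[-1,1]^n$. In either data model, with probability at least $1-C_pd^{-1/2}$, there is a ReLU network $f$ of width $k$ such that
$$f(x_i)=y_i\ \text{ for all } i,\qquad \operatorname{Lip}_{\mathbb R^d}(f)\le C_p\sqrt{n/k}.$$

This settles Conjecture 2: for $k>n$ use only $n$ neurons, and $k=1$ is the linear case in [BLN]. The theorem is stronger than the conjecture, since it allows any fixed labels and bounds the Lipschitz constant on all of $\mathbb R^d$.

**Theorem 2.** Let $d\ge2$ and $n,k\ge1$, and let the $x_i$ be i.i.d. uniform on $S^{d-1}$. Fix $y\in\mathbb R^n$, with average $\bar y$. With probability at least $1-e^{-kd}$, every function $f(x)=\sum_{\ell\le k}g_\ell(w_\ell\cdot x)$, with arbitrary $w_\ell\in\mathbb R^d$ and arbitrary continuous $g_\ell$, satisfies
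$$\operatorname{Lip}_{S^{d-1}}(f)\ \ge\ c\,\frac{|y-\bar y\mathbf 1|-|y-(f(x_i))_i|}{\sqrt{k\log d}}.$$
Here $c>0$ is absolute and $|\cdot|$ is the Euclidean norm.

For random signs this gives $c\sqrt{n/(k\log d)}$ for all activations at once. We do not remove the factor $\sqrt{\log d}$, so the exact form of Conjecture 1 remains open.

### Method

Tulsiani and Wu [TW] fit an ellipsoid to $d^2/C$ random points by showing that the Gram matrix of the centered features $x_i\otimes x_i$ is close to its diagonal. Their key idea is to deduce this from one-dimensional marginal bounds, using an off-diagonal estimate from the theory of empirical covariance matrices. This loses no logarithm.

We apply that idea to the gradient features $\sigma(Wx_i)\otimes x_i$ of a network with only $O(n/d)$ neurons. The eigenvalue bound for such features in [MZ] requires polylogarithmically more neurons.

A network is nonlinear in its weights, so inverting the Gram matrix is not enough. We instead use it to couple a bounded number of Brownian motions in weight space. Each ends at a Gaussian random network, which has a small Lipschitz constant. The sum of these networks fits Gaussian labels exactly, outside a sparse set (Section 4). We use this to remove the residual of a wider approximate fit (Sections 3 and 5). Two further neurons repair the sparse set (Section 6).

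The coupling is inspired by the Brownian decompositions into sums of Gaussian vectors in [So, HST]. Complex weights and high-degree features were used for memorization in [BELM]. Theorem 2 has a separate proof, in Section 7.

## 2. Tools

In Sections 2–6, networks use $\rho(t)=\max(t,0)$, and constants $C,c$ depend only on $p$. We assume that $D$ is large and that
$$D\le n\le D^{p+1},\qquad 1\le\kappa\le n.$$
"Subgaussian" means having subgaussian norm at most $C$. We use standard concentration, chaining and random matrix bounds from [V1]. A network without biases is positively homogeneous, and we call it *homogeneous*.

Identify $\mathbb C^D$ with $\mathbb R^{2D}$. Write $\langle w,x\rangle=\sum_j w_j\bar x_j$ and $w\cdot x=\operatorname{Re}\langle w,x\rangle$. A standard Gaussian has independent $N(0,1)$ real coordinates.

For $r\in\mathbb R^n$ define the norm
$$\|r\|_*=\inf\Big\{t>0:\ \frac1n\sum_i e^{r_i^2/t^2}\le2\Big\}.$$
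If $r_j^*$ is the $j$-th largest of the $|r_i|$, then
$$r_j^*\le\|r\|_*\sqrt{\log(2n/j)},\qquad \|r\|_*\le |r|/\sqrt{\log n}.\tag{1}$$
The second bound follows from $\sum_i(e^{a_i}-1)\le e^{\sum_i a_i}-1$ for $a_i\ge0$.

### The off-diagonal estimate

Write $\operatorname{off}(M)$ for the matrix $M$ with its diagonal set to zero, and fix $m=100$. We need a heavy-tailed version of the estimate used in [TW].

**Lemma 3** (Guédon, Litvak, Pajor, Tomczak-Jaegermann). Let $Y_1,\dots,Y_n$ be independent random vectors in a Euclidean space. Suppose $|Y_i|\le M$, and $\|Y_i\cdot v\|_{L^m}\le\mu$ for all unit $v$. With probability at least $1-Cn^{-21}$,
$$\|\operatorname{off}((Y_i\cdot Y_j)_{ij})\|\le C\big(n^{-21}M^2+M\mu\sqrt n+\mu^2n\big).$$

This is the bound on $B_k^2$ in [GLPT, Theorem 2.1, Case 1], applied to $Y_i/\mu$. In their notation, take $k=N=n$, $p=100$, $\tau=1$, $\sigma=3$, $\lambda=42$ and $t=\sqrt n$.

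### A group of neurons with no low-degree part

Fix an even integer $q$ with $q-m-1\ge2m(p+1)$. Put $\omega=e^{i\pi/q}$ and define, on $\mathbb C$,
$$\Phi(z)=\sum_{j=0}^{2q-1}(-1)^j\rho(\operatorname{Re}\omega^jz)=\sum_{j=0}^{q-1}(-1)^j|\operatorname{Re}\omega^jz|,\qquad \sigma=\nabla\Phi .$$
The kinks lie on $q$ distinct lines, so $\Phi\not\equiv0$. The map $\sigma:\mathbb C\to\mathbb C$ is bounded and constant on each of $2q$ sectors. Moreover $\Phi(\omega z)=-\Phi(z)$, and hence $\sigma(\omega z)=-\omega\sigma(z)$.

For every centered rotation-invariant Gaussian density $\gamma$,
$$\int\sigma(z)z^a\bar z^{\,b}\gamma(z)\,dz=0\qquad\text{if }a+b\le q-2,\tag{2}$$
because the substitution $z\mapsto\omega z$ multiplies the integral by $\omega^{q+1+a-b}\ne1$.

For $W\in\mathbb C^{\kappa\times D}$ with rows $w_\ell$, let
$$f_W(x)=\kappa^{-1/2}\sum_{\ell\le\kappa}\Phi(\langle w_\ell,x\rangle).$$
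This is a homogeneous network of width $2q\kappa$, and $f_{\omega W}(x)=f_W(\omega x)=-f_W(x)$.

The next lemma is a variant of the bound for random shallow networks in [GSTV].

**Lemma 4.** If $W$ is standard Gaussian, then $\operatorname{Lip}(f_W)\le C\sqrt D$ with probability at least $1-Ce^{-D}$.

*Proof.* Multiplying each row by a random element of $\{1,\omega\}$ preserves the law of $W$ and introduces independent signs $\varepsilon_\ell$. Treat the $2q$ terms of $\Phi$ separately. It then suffices to show that
$$Z:=\sup_x\Big|\sum_\ell\varepsilon_\ell\mathbf 1\{w_\ell\cdot x>0\}w_\ell\Big|\le C\sqrt{\kappa D}.$$

View $W$ as a real matrix. Always $Z\le\sqrt\kappa\|W\|$. Next fix $W$ and a unit vector $v$. Half-spaces have VC dimension $O(D)$. Apply Dudley's inequality with the VC covering bound for the measure on indices proportional to $(w_\ell\cdot v)^2$. With probability at least $1-2e^{-t^2}$,
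$$\sup_x\Big|\sum_\ell\varepsilon_\ell\mathbf 1\{w_\ell\cdot x>0\}\,w_\ell\cdot v\Big|\le C(\sqrt D+t)\|W\|.$$
A union bound over a $\frac12$-net of size $5^{2D}$ gives $Z\le C\sqrt D\|W\|$. Thus $Z\le C\sqrt{\min(\kappa,D)}\|W\|$, while $\|W\|\le C\sqrt{\max(\kappa,D)}$, both with the required probability. ∎

Call $W$ *incoherent* if its rows are nonzero and $|\langle w_\ell,w_{\ell'}\rangle|\le D^{-1/4}|w_\ell||w_{\ell'}|$ for all $\ell\ne\ell'$. A Gaussian $W$ fails to be incoherent with probability at most $\kappa^2e^{-\sqrt D/2}$.

**Lemma 5** (marginal bounds). Let $W$ be incoherent, let $x$ be standard Gaussian in $\mathbb C^D$, and let $\lambda_\ell:\mathbb C^D\to\mathbb C$ be real-affine maps. Put $a_\ell=\|\lambda_\ell(x)\|_{L^2}$. Then
$$\Big\|\sum_\ell\sigma(\langle w_\ell,x\rangle)\cdot\lambda_\ell(x)\Big\|_{L^m}\le C\Big(\sum_\ell a_\ell^2\Big)^{1/2}.$$

*Proof.* We may assume $|w_\ell|=1$ and $\sum a_\ell^2=1$. Call the summands $\xi_\ell$ and expand the $m$-th moment. Hölder's inequality gives $|\mathbb E\prod_j\xi_{\ell_j}|\le C\prod_ja_{\ell_j}$. Since $\sum_\ell a_\ell^r\le1$ for $r\ge2$, the tuples in which no index occurs exactly once contribute at most $C$.

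Suppose that some index, say $\ell_1$, occurs exactly once. Write $w_{\ell_1}=e+e'$, where $e'$ is its orthogonal projection onto the complex span of the other rows in the tuple. Incoherence gives $|e'|\le CD^{-1/4}$.

Condition on the projection of $x$ orthogonal to $\mathbb Ce$. This fixes $\eta=\langle e',x\rangle$ and all the other factors $\sigma(\langle w_{\ell_j},x\rangle)$. The remaining variable $z=\langle e,x\rangle$ has a rotation-invariant Gaussian density $\gamma$, with coordinate variance in $[\frac12,1]$. The product equals $\sigma(z+\eta)\cdot P(z)$ for a polynomial map $P:\mathbb R^2\to\mathbb R^2$ of degree at most $m$. Its conditional expectation is $I(\eta)$, where
$$I(\zeta)=\int\sigma(z)\cdot(P\gamma)(z-\zeta)\,dz.$$

By (2), all derivatives of $I$ of order at most $q-m-2$ vanish at $0$. Those of order $q-m-1$ are bounded everywhere by $C\|P\|_{L^2(\gamma)}$. Therefore $|I(\eta)|\le C\|P\|_{L^2(\gamma)}|\eta|^{q-m-1}$. By Cauchy–Schwarz and Hölder,
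$$\Big|\mathbb E\prod_j\xi_{\ell_j}\Big|\le CD^{-(q-m-1)/4}\prod_ja_{\ell_j}\le C\kappa^{-m/2}\prod_ja_{\ell_j}.$$
Since $(\sum a_\ell)^m\le\kappa^{m/2}$, these tuples also contribute at most $C$. ∎

## 3. An approximate fit

**Proposition 6.** There is a constant $c_1\in(0,1)$ such that the following holds with $R=c_1\sqrt{\kappa D/n}$. Fix $y\in[-1,1]^n$, and let $G_i,G_i'$, $i\le n$, be independent standard Gaussians in $\mathbb C^D$. With probability at least $1-1/n$, there is a homogeneous network $F$ on $\mathbb C^{2D}$ of width $2q\kappa$ with
$$\operatorname{Lip}(F)\le C,\qquad \|(F(G_i,G_i')-Ry_i)_i\|_*\le C.$$

*Proof.* We construct weights that are exactly Gaussian but correlated with the data.

**Choice of shifts.** For independent standard Gaussians $z,\xi\in\mathbb C$, put
$$h(b,\alpha,\beta)=\mathbb E\,\Phi(\alpha z+\beta\xi+b\sigma(z)).$$
This is smooth for $\beta>0$, and $h(0,\alpha,\beta)=0$ by symmetry. If $\sigma^{(j)}$ is the degree-$j$ Hermite component of $\sigma$, then
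$$\partial_bh(0,1,1)=\mathbb E\,\sigma\big(\tfrac{z+\xi}{\sqrt2}\big)\cdot\sigma(z)=\sum_j2^{-j/2}\|\sigma^{(j)}\|_{L^2}^2>0.$$
So for small $c_1$ there are real numbers $b_i$ with
$$h(b_i,1,1)=c_1y_i\sqrt{D/n},\qquad |b_i|\le Cc_1\sqrt{D/n},$$
where $C$ does not depend on $c_1$.

**The weights.** Let $W,Z\in\mathbb C^{\kappa\times D}$ be standard Gaussian, independent of each other and of the data. Put $z_{\ell i}=\langle w_\ell,G_i\rangle/\sqrt{2D}$.

Given an incoherent $W$, the columns of the matrix $(\sigma(z_{\ell i}))$ are independent. By Lemma 5 with constant $\lambda_\ell$, they satisfy Lemma 3 with $M=C\sqrt\kappa$ and $\mu=C$. So the event $\mathcal E$ that this matrix has norm at most $C\sqrt n$ has probability $1-o(1)$. (Passing from real to complex coefficient vectors costs at most a factor $2$.)

On $\mathcal E$ define $A_{\ell i}=b_i\sigma(z_{\ell i})/\sqrt{2D}$, and otherwise put $A=0$. For small $c_1$ we have $\|A\|\le1$. Let $G'$ be the matrix with rows $G_i'$, and set
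$$V=AG'+(I-AA^*)^{1/2}Z,\qquad F=f_{(W,V)}/\sqrt{2D}.$$
Given $W$ and all the $G_i$, the matrix $V$ is standard Gaussian. Hence $(W,V)$ is standard Gaussian. By Lemma 4, $\operatorname{Lip}(F)\le C$ with probability $1-o(1)$.

**The residual.** Fix $i$, and let $\alpha=|G_i|/\sqrt{2D}$ and $\beta=|G_i'|/\sqrt{2D}$. Let $\mathcal E_i=\mathcal E\cap\{\alpha,\beta\in[\frac12,2]\}$, and let $A_i$ be the $i$-th column of $A$. Conditionally on $W$, all the $G_j$, and $G_i'$, the vector $(\langle v_\ell,G_i'\rangle/\sqrt{2D})_\ell$ has the law of
$$\sqrt{2D}\,\beta^2A_i+\beta(I-A_iA_i^*)^{1/2}\xi,$$
where $\xi$ is an independent standard Gaussian in $\mathbb C^\kappa$.

The distance between $(I-A_iA_i^*)^{1/2}\xi$ and $\xi$ is at most the length of the projection of $\xi$ onto $\mathbb CA_i$, which is subgaussian. The map $\zeta\mapsto\kappa^{-1/2}\sum_\ell\Phi(\zeta_\ell)$ is $C$-Lipschitz. So on $\mathcal E_i$, the value $F(G_i,G_i')$ differs by a subgaussian variable from
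$$T=\kappa^{-1/2}\sum_\ell\Phi\big(z_{\ell i}+\beta\xi_\ell+b_i\beta^2\sigma(z_{\ell i})\big).$$

The variable $T$ is defined without reference to $\mathcal E$. Now condition only on $G_i,G_i'$, with $\alpha,\beta\in[\frac12,2]$. The summands of $T$ are i.i.d. and subgaussian. Therefore $T$ minus its mean $\sqrt\kappa\,h(b_i\beta^2,\alpha,\beta)$ is subgaussian. Since $h$ is smooth and vanishes at $b=0$,
$$|\sqrt\kappa\,h(b_i\beta^2,\alpha,\beta)-Ry_i|\le C\sqrt\kappa|b_i|\big(|\alpha-1|+|\beta-1|\big).$$
The right side is subgaussian, because $\sqrt\kappa|b_i|\le C\sqrt D$.

Thus $r_i=F(G_i,G_i')-Ry_i$ satisfies $\mathbb E\,\mathbf 1_{\mathcal E_i}e^{r_i^2/C}\le2$. By Markov's inequality, $\frac1n\sum_i e^{r_i^2/C}\le8$ with probability at least $\frac34-o(1)$. Jensen's inequality then bounds $\|r\|_*$ by a constant.

**Amplification.** The set of data for which a suitable $F$ exists therefore has Gaussian measure at least $\frac12$. By Gaussian isoperimetry, with probability at least $1-1/n$ the data lie within Euclidean distance $C\sqrt{\log n}$ of this set. Use the network for the nearby data. Its vector of values changes by at most $C\sqrt{\log n}$ in Euclidean norm, and so by at most $C$ in $\|\cdot\|_*$, by (1). ∎

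## 4. Fitting Gaussian labels by a Brownian coupling

Let $\delta\in(0,1)$ be an absolute constant, to be chosen in Section 6, and put
$$s=\delta D/\log(en/D).$$
Let $u_1,\dots,u_n$ be i.i.d. uniform unit vectors in $\mathbb C^D$.

**Proposition 7.** Let $g\sim N(0,I_n)$ be independent of $(u_i)$. With probability at least $1-CD^{-1/2}$, there is a homogeneous network $f$ of width at most $Cn/D$ such that:

1. $\operatorname{Lip}(f)\le C\sqrt D$ and $f(\omega x)=-f(x)$;
2. the vector $(f(u_i)-g_i)_i$ has at most $s$ nonzero entries and norm at most $C\sqrt D$.

*Proof.* The conclusion is a property of the pair $((u_i),g)$. We may therefore construct $g$ in any way that gives the correct joint law.

Take $\kappa=\lceil Kn/D\rceil$, where $K$ is a large constant. Let $(W_t)_{0\le t\le1}$ be a Brownian motion in $\mathbb C^{\kappa\times D}$, started from a standard Gaussian and independent of $(u_i)$. With $\xi$ standard Gaussian in $\mathbb C$, define
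$$\sigma_t(z)=\mathbb E\,\sigma(z+\sqrt{1-t}\,\xi),\qquad Y(t,W,u)=\kappa^{-1/2}\big(\sigma_t(\langle w_\ell,u\rangle)\,u\big)_{\ell\le\kappa}.$$
Let $J(t,W)$ be the real matrix with rows $Y(t,W,u_i)$. These rows have length at most $C$.

Put $\Psi(W)=(f_W(u_i))_i$ and $\bar\Psi(W)=\mathbb E\,\Psi(W+Z)$, with $Z$ standard Gaussian. The matrix $J(t,\cdot)$ is the Jacobian of $\mathbb E\,\Psi(\cdot+\sqrt{1-t}\,Z)$. Itô's formula on $[0,1)$ and continuity at $t=1$ give
$$\Psi(W_1)=\bar\Psi(W_0)+\int_0^1J(t,W_t)\,dW_t.\tag{3}$$
Write $J_t=J(t,W_t)$. We first control $J_tJ_t^{\mathsf T}$ along one path.

**Step 1: the diagonal.** For a fixed unit vector $u$, the processes $z_\ell(t)=\langle w_\ell(t),u\rangle$ are independent planar Brownian motions with standard Gaussian starting points. Each $\sigma_t(z_\ell(t))$ is a bounded martingale.

Choose a sector on which $\sigma=v\ne0$. With probability bounded below, $z_\ell(0)$ lies so deep in this sector that
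$$\mathbb E\big[|\sigma(z_\ell(1))-v|\ \big|\ z_\ell(0)\big]\le|v|/4.$$
By Doob's inequality, $\inf_t|\sigma_t(z_\ell(t))|\ge|v|/2$ then holds with conditional probability at least $\frac12$.

Call an index $i$ *weak* if $\inf_t|Y(t,W_t,u_i)|^2\le2a$. Chernoff's bound gives constants $a,c>0$, independent of $K$, such that each index is weak with probability $\pi_0\le e^{-c\kappa}$. This probability does not depend on $(u_i)$. Fix a constant $b\ge a+\sup|Y|^2$ and an even integer $N\ge1+4b/a$, both independent of $K$.

We use Gebelein's inequality: if $Z'=\theta Z+\sqrt{1-\theta^2}Z''$ for i.i.d. centered Gaussian processes $Z,Z''$, then any square-integrable functions of $Z$ and of $Z'$ have correlation at most $|\theta|$. Given $(u_i)$, the processes attached to $u_i$ and $u_j$ are related in this way, up to a phase, with $\theta=|\langle u_i,u_j\rangle|$.

Since $\mathbb E|\langle u_i,u_j\rangle|\le D^{-1/2}$ for $i\ne j$, the number of weak indices has mean $n\pi_0$ and variance at most $2n^2\pi_0D^{-1/2}$. Also $n/s\le\kappa^2/\delta$. For large $K$ the mean is therefore at most $s/(2N)$, and Chebyshev's inequality gives
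$$\mathbb P(\text{more than } s/N \text{ indices are weak})\le C\kappa^4e^{-c\kappa}D^{-1/2}\le CD^{-1/2}.\tag{4}$$

**Step 2: the off-diagonal part.** We claim that for large $K$,
$$\mathbb P\Big(\sup_{t<1}\|\operatorname{off}(J_tJ_t^{\mathsf T})\|\ge a\Big)\le C/n.\tag{5}$$

Let $\mu(t,W)=\sup_{|V|=1}\|Y(t,W,u)\cdot V\|_{L^m}$, where $u$ is a uniform unit vector. Always $\mu\le C$. Apply Lemma 5 with $\lambda_\ell(x)=\langle v_\ell,x\rangle$, and write $x=|x|u$ with $|x|$ independent of $u$. This gives $\mu(1,W)\le C(\kappa D)^{-1/2}$ for incoherent $W$. By Minkowski's inequality,
$$\mu(t,W_t)\le\mathbb E[\mu(1,W_1)\mid W_t]\le C(\kappa D)^{-1/2}+C\,\mathbb P(W_1\text{ is not incoherent}\mid W_t).$$

For fixed $t$, Markov's inequality now gives $\mu(t,W_t)\le C(\kappa D)^{-1/2}$, except with probability $n^{-21}$. Apply Lemma 3 conditionally on $W_t$. Except with probability $Cn^{-21}$,
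$$\|\operatorname{off}(J_tJ_t^{\mathsf T})\|\le C\big(n^{-21}+K^{-1/2}+K^{-1}\big)\le a/2.$$
The constant $C$ here does not depend on $K$, and we now fix $K$. With probability at least $1-C/n$, the bound holds at all multiples of $n^{-20}$ in $[0,1-n^{-8}]$. At these times also $\|J_t\|\le C$.

It remains to pass between grid points. For $t\le1-n^{-8}$ we have $|\nabla\sigma_t|\le C(1-t)^{-1/2}\le Cn^4$. By the Burkholder–Davis–Gundy inequality, the oscillation of $\sigma_t(z_\ell(t))$ on one grid interval has fourth moment at most $Cn^{-24}$.

On the final interval $[1-n^{-8},1]$, the two endpoints of $z_\ell$ lie in different sectors with probability at most $Cn^{-4}$. So the increment of the martingale there has second moment at most $Cn^{-4}$. Boundedness and Doob's inequality give the same bound for the fourth moment of its oscillation.

The quantity $\|J_t-J_{t'}\|_F^4$ is at most $n^2$ times the average, over $(i,\ell)$, of the fourth powers of these martingale increments. Summing over intervals, the largest Frobenius oscillation of $J_t$ on an interval has fourth moment at most $Cn^{-2}$. It is therefore at most $n^{-1/4}$ with probability at least $1-C/n$. This proves (5).

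**Step 3: the coupling.** Condition on $(u_i)$. We construct $N$ dependent Brownian motions $W^1,\dots,W^N$. Half start at a common standard Gaussian $W_0$, and half start at $\omega W_0$. Then
$$\sum_j\bar\Psi(W_0^j)=0.\tag{6}$$

An index $i$ *dies* at the first time $t\in[0,1)$ when $|Y(t,W_t^j,u_i)|^2\le2a$ for some $j$. All indices die if, for some $j$, the off-diagonal norm in (5) is at least $a$.

At a given time, let $J_j$ consist of the rows of $J(t,W_t^j)$ with living indices, and let $\Sigma_j=J_jJ_j^{\mathsf T}$. Then $aI\preceq\Sigma_j\preceq bI$. Define
$$H=\frac{2NbI-\sum_j\Sigma_j}{N(N-1)},\qquad T_j=J_j^{\mathsf T}\Sigma_j^{-1}H^{1/2}.$$
The choice of $N$ gives $0\prec H\preceq\frac a2I$. Hence $\|T_j\|^2\le\frac12$. Also $J_jT_j=H^{1/2}$.

Let $\Gamma$ be the block matrix with $\Gamma_{jj}=I$ and $\Gamma_{jl}=T_jT_l^{\mathsf T}$ for $j\ne l$. It is the sum of $\operatorname{diag}(I-T_jT_j^{\mathsf T})$ and the positive semidefinite matrix $(T_jT_l^{\mathsf T})_{jl}$. Therefore $\frac12I\preceq\Gamma\preceq NI$. Moreover,
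$$\sum_{j,l}J_j\Gamma_{jl}J_l^{\mathsf T}=\sum_j\Sigma_j+N(N-1)H=2NbI.\tag{7}$$
If no index is alive, put $\Gamma=I$.

Solve $d(W^1,\dots,W^N)=\Gamma^{1/2}d\mathbf Z$, where $\mathbf Z$ is a standard Brownian motion. Between deaths the coefficient is a bounded smooth function of time and position. So the solution exists up to the next death, where we restart it. There are at most $n$ restarts, and the solution extends continuously to $t=1$.

Since $\Gamma_{jj}=I$, Lévy's characterization shows that each $W^j$ is a standard Brownian motion. This holds conditionally on $(u_i)$. Thus each path $W^j$, taken alone, is independent of $(u_i)$ and satisfies (3), (4) and (5).

Define $B_i(0)=0$ and, while $i$ is alive,
$$dB_i=(2Nb)^{-1/2}\sum_jY(t,W_t^j,u_i)\cdot dW_t^j.$$
After $i$ dies, continue $B_i$ with a fresh independent Brownian motion. By (7) and Lévy's characterization, $B$ is a standard Brownian motion in $\mathbb R^n$, conditionally on $(u_i)$. So $g=B(1)$ is standard Gaussian and independent of $(u_i)$. Put
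$$f=(2Nb)^{-1/2}\sum_jf_{W_1^j}.$$
By (3) and (6), $f(u_i)=g_i$ for every index that never dies.

**Step 4: the bounds.** By (4) and (5), at most $s$ indices die, with probability at least $1-CD^{-1/2}$. The width of $f$ is $2q\kappa N\le Cn/D$. Each $W_1^j/\sqrt2$ is standard Gaussian, so Lemma 4 gives the Lipschitz bound.

Condition on one $W_1^j$ satisfying that bound. The values $f_{W_1^j}(u_i)$ are independent. They are centered by symmetry and subgaussian by concentration on the sphere. The $g_i$ are also independent and subgaussian. There are at most $e^{CD}$ index sets of size at most $s$. By a union bound, with probability at least $1-Ce^{-D}$, each of these $N+1$ vectors has norm at most $C\sqrt D$ on every such set. This bounds the norm of the error vector. ∎

## 5. From Gaussian labels to the residual

**Proposition 8.** Fix $r\in\mathbb R^n$ with $\|r\|_*\le1$. With probability at least $1-CD^{-1/2}$, there is a homogeneous network $f$ of width at most $Cn/D$, with $\operatorname{Lip}(f)\le C\sqrt D$, such that $(f(u_i)-r_i)_i$ has at most $8s$ nonzero entries and norm at most $C\sqrt D$.

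*Proof.* We write a signed permutation of $r$ as a sum of eight standard Gaussian vectors.

Let $\chi_1,\dots,\chi_n$ be independent lengths of standard Gaussians in $\mathbb R^3$. Let $\chi_i'$ be the value at quantile $1-v$ when $\chi_i$ is at quantile $v$. Then $(\chi_i')$ has the same law as $(\chi_i)$. Since $\mathbb P(\chi_i\ge t)\ge e^{-t^2/2}$, the median exceeds $1$, and so $\chi_i+\chi_i'\ge1$.

For $j\le n/4$, the expected number of $i$ with $\chi_i\ge\sqrt{\log(n/j)}$ is at least $\sqrt{nj}\ge2j$. By Chernoff's bound, with probability at least $1-ne^{-\sqrt n/8}$ we have $\chi_j^*\ge\sqrt{\log(n/j)}$ for all $j\le n/4$.

Let $\tau$ be a permutation such that $|r_{\tau(i)}|$ has the same rank as $\chi_i$. On the event above, (1) gives $|r_{\tau(i)}|\le\max(2,1+\chi_i)$. Hence
$$r_{\tau(i)}=2\theta_i(\chi_i+\chi_i')\qquad\text{for some }\theta_i\in[-1,1].$$
Off that event, put $\theta_i=0$.

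Independently, let $t_i$ be i.i.d. uniform on $[-1,1]$. Put $\varepsilon_i=\operatorname{sign}t_i$ and $t_i'=\varepsilon_i-t_i$, which is also uniform on $[-1,1]$. Every one-dimensional marginal of the uniform measure on $S^2$ is uniform on $[-1,1]$. So we can choose uniform points $\zeta_i,\zeta_i'\in S^2$, independently over $i$, with first coordinates $t_i,t_i'$. Let $v_i^\pm=(\theta_i,\pm\sqrt{1-\theta_i^2},0)$, and consider the eight vectors
$$\big(\alpha_i\,(\eta_i\cdot v_i^\pm)\big)_{i\le n},\qquad \alpha\in\{\chi,\chi'\},\quad\eta\in\{\zeta,\zeta'\}.$$

For each of the eight choices, the variables $\eta_i\cdot v_i^\pm$ are i.i.d. uniform on $[-1,1]$ given $\chi$. By polar coordinates in $\mathbb R^3$, each of the eight vectors is standard Gaussian. On the event above, their sum has coordinates
$$2\theta_i(\chi_i+\chi_i')(t_i+t_i')=\varepsilon_ir_{\tau(i)}.$$

Take i.i.d. uniform unit vectors $u_i'$, independent of everything so far. Apply Proposition 7 to each of the eight label vectors, and let $f$ be the sum of the resulting networks. Finally set $u_{\tau(i)}=u_i'$ if $\varepsilon_i=1$, and $u_{\tau(i)}=\omega u_i'$ otherwise. The $u_i$ are i.i.d. uniform, and $f(u_{\tau(i)})=\varepsilon_if(u_i')$. So $f$ has the required properties. ∎

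## 6. Proof of Theorem 1

We repair sparse errors with a dual certificate, in the manner of Candès and Tao [CT]. Let $X$ be the matrix with columns $x_i$.

**Lemma 9.** Suppose $\frac12|z|\le|Xz|\le2|z|$ for all $z$ with at most $2s_1$ nonzero entries. If $e\in\mathbb R^n$ has at most $s_1/64$ nonzero entries, then some network $f$ of width two satisfies $f(x_i)=e_i$ for all $i$ and $\operatorname{Lip}(f)\le8|e|$.

*Proof.* It suffices to treat $e\ge0$ with one neuron and Lipschitz constant $4|e|$. Let $S$ be the support of $e$. Given $z\in\mathbb R^n$, split $S^c$ into blocks $T_1,T_2,\dots$ of size $s_1$, in decreasing order of $|z_i|$. Then
$$|z_S|\le2|Xz_{S\cup T_1}|\le2|Xz|+4\sum_{j\ge2}|z_{T_j}|\le2|Xz|+4\|z_{S^c}\|_1/\sqrt{s_1}.$$

Put $b=8|e|/\sqrt{s_1}$ and $h=e+b\mathbf 1_S$, so that $|h|\le2|e|$. For every $z$,
$$h\cdot z\le4|e||Xz|+b\|z_{S^c}\|_1.$$
The right side is the support function of the compact convex set
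$$\{X^{\mathsf T}v+t:\ |v|\le4|e|,\ t_S=0,\ \|t\|_\infty\le b\},$$
so this set contains $h$. The corresponding $v$ satisfies $v\cdot x_i=e_i+b$ on $S$ and $|v\cdot x_i|\le b$ elsewhere. Take the neuron $\rho(v\cdot x-b)$. ∎

For $n\ge d$, in both data models, the hypothesis of Lemma 9 holds with probability at least $1-2e^{-cd}$ for $s_1=\lfloor c_0d/\log(en/d)\rfloor$, where $c_0$ is absolute. This is the restricted isometry property of subgaussian matrices [V2, Theorem 5.65].

By enlarging $C_p$, we may assume that $d$ is large.

**The case $n\ge d$.** Put $D=\lfloor d/6\rfloor$, so that $D\le n\le D^{p+1}$. Choose the absolute constant $\delta$ so that $8s\le s_1/64$.

Write $x_i=\mathbf G_i/\nu_i$, where $\mathbf G_i$ is standard Gaussian in $\mathbb R^d$. Here $\nu_i=|\mathbf G_i|$ in the spherical model and $\nu_i=\sqrt d$ in the Gaussian model. Take three disjoint coordinate blocks $G_i,G_i',G_i''\in\mathbb C^D$ of $\mathbf G_i$. By concentration of the norm and Chebyshev's inequality, with probability at least $1-C/d$,
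$$\sqrt D\le|G_i''|\le2\sqrt D\ \text{ for all } i,\qquad \|(\nu_i-\sqrt d)_i\|_*\le C.$$

Apply Proposition 6 with $\kappa=\lfloor k/(4q)\rfloor$. This gives a network $F_1$, which we view as a function on $\mathbb R^d$. Since $R\le\sqrt d$, the residual
$$r_i=Ry_i\nu_i/\sqrt d-F_1(\mathbf G_i)$$
satisfies $\|r\|_*\le C$.

Condition on everything except the directions $u_i=G_i''/|G_i''|$. These remain i.i.d. uniform, while $r$ and the norms $|G_i''|$ are fixed. Apply Proposition 8, after scaling by a constant, to the labels $r_i\sqrt D/|G_i''|$. Divide the resulting network by $\sqrt D$ and let it act on the third block. We obtain a homogeneous network $F_2$ with
$$\operatorname{Lip}(F_2)\le C,\qquad F_2(\mathbf G_i)=r_i+e_i,$$
where $e$ has at most $8s$ nonzero entries and $|e|\le C\sqrt D$.

Let $f_0=(\sqrt d/R)(F_1+F_2)$. By homogeneity,
$$f_0(x_i)=y_i+\frac{\sqrt d}{R\nu_i}\,e_i.$$
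We have $\nu_i\ge\sqrt D$ and $\sqrt d/R\le C\sqrt{n/k}$. So both $\operatorname{Lip}(f_0)$ and the norm of this error vector are at most $C\sqrt{n/k}$. Lemma 9 removes the error with two neurons and increases the Lipschitz constant by at most $C\sqrt{n/k}$.

The total width is at most $k/2+Cn/d+2$, which is at most $k$ when $C_p$ is large.

**The case $d/4<n<d$.** Add independent points with label $0$ until there are $d$ points, and apply the first case.

**The case $n\le d/4$.** With probability at least $1-Ce^{-cd}$, the least singular value of $X$ is at least $\frac14$. Let $k_0$ be a large constant.

If $k<k_0$, use the minimum-norm linear interpolant. It has width two and Lipschitz constant at most $4\sqrt n\le4\sqrt{k_0}\sqrt{n/k}$.

If $k\ge k_0$, then $n\ge k_0$. Apply the first case to $n$ Gaussian points in dimension $n$. With positive probability it succeeds and the data matrix has norm at most $3$. So there exist $X'\in\mathbb R^{n\times n}$ with $\|X'\|\le3$ and a width-$k$ network $f'$ that fits $y$ on the columns of $X'$, with $\operatorname{Lip}(f')\le C\sqrt{n/k}$. The linear map $T=X'(X^{\mathsf T}X)^{-1}X^{\mathsf T}$ satisfies $TX=X'$ and $\|T\|\le12$. Take $f=f'\circ T$. ∎

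## 7. Proof of Theorem 2

Constants in this section are absolute. We split $f$ into polynomial pieces that are still sums of $k$ ridge functions. We then control each piece by a finite set whose size does not depend on the magnitude of the weights.

### Polynomial smoothing

The following kernel is of the type used by Newman and Shapiro [NS].

**Lemma 10.** For each integer $J\ge d$ there is a polynomial $K$ of degree at most $4J$ such that the operator $Q_Jf(x)=\mathbb E_{x'}[K(x\cdot x')f(x')]$ preserves means and has the following property. For every $1$-Lipschitz $f$ on $S^{d-1}$ and every $r\ge2$,
$$\|f-Q_Jf\|_\infty\le Cd/J,\qquad \|f-Q_Jf\|_{L^r}\le C(d/J)\sqrt{r/d}.$$

*Proof.* Let $p_j$ be the orthonormal Gegenbauer polynomials for the law of $t=x\cdot x'$. They satisfy $tp_j=a_{j+1}p_{j+1}+a_jp_{j-1}$, where, for $j\ge2$,
$$4a_j^2=1-\frac{(d-2)(d-4)}{(2j+d-2)(2j+d-4)}.$$
Hence $2a_j\ge1-d^2/(4J^2)$ for $j>J$.

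Let $v\in\mathbb R^J$ be the unit vector with $v_j$ proportional to $\sin(\pi j/(J+1))$. Put $K=(\sum_{j=1}^Jv_jp_{J+j})^2$. Then $K\ge0$, $\mathbb EK(t)=1$, and
$$\mathbb E[tK(t)]=2\sum_{j<J}a_{J+j+1}v_jv_{j+1}\ge\Big(1-\frac{d^2}{4J^2}\Big)\cos\frac{\pi}{J+1}\ge1-\frac{Cd^2}{J^2}.$$
So if $(x,x')$ has joint density $K(x\cdot x')$, the angle $\theta$ between the two points satisfies $\mathbb E\theta\le Cd/J$. This gives the uniform bound.

For the moment bound we use the Maurey–Pisier argument. Condition on $\theta$ and integrate the derivative of $f$ along the geodesic from $x$ to $x'$. At each time the position is uniform, and the velocity is a uniform unit tangent vector. The derivative therefore has $L^r$ norm at most $C\sqrt{r/d}$. Thus $\|f-\mathbb E[f(x')\mid x,\theta]\|_{L^r}\le C\theta\sqrt{r/d}$ for each fixed $\theta$. Average over $\theta$ using Minkowski's inequality. ∎

### Norming sets

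Let $\mathcal P$ be an $N$-dimensional space of bounded functions on a set $\mathcal H$. Then there are points $h^1,\dots,h^N\in\mathcal H$ with
$$\sup_{\mathcal H}|P|\le2\sum_{a\le N}|P(h^a)|\qquad\text{for all }P\in\mathcal P.\tag{8}$$
To see this, fix a basis, choose points whose evaluation determinant is at least half the supremum in absolute value, and apply Cramer's rule. Applying (8) to high powers of linear functionals is a known device; see [Ba, AP].

### The complexity bound

Fix a unit vector $\lambda\in\mathbb R^n$ with $\sum_i\lambda_i=0$, and write $\Lambda(f)=\sum_i\lambda_if(x_i)$. Let $\mathcal F$ be the class of sums of $k$ continuous ridge functions that are $1$-Lipschitz on the sphere. We claim that with probability at least $1-e^{-kd}$,
$$\sup_{f\in\mathcal F}|\Lambda(f)|\le C\sqrt{k\log d}.\tag{9}$$

Put $J_s=2^sd$ for integers $s\ge0$. Define $h_0=Q_{J_0}f-\mathbb Ef$, and $h_s=Q_{J_s}f-Q_{J_{s-1}}f$ for $s\ge1$. By Lemma 10, $f=\mathbb Ef+\sum_sh_s$ uniformly. By the same lemma and concentration on the sphere, each $h_s$ is centered with subgaussian norm at most $C2^{-s}/\sqrt d$. Let $\mathcal H_s$ be the set of all $h_s$ arising from $f\in\mathcal F$.

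Applied to $g(w\cdot x)$, the operator $Q_J$ produces a polynomial of degree at most $4J$ that is invariant under all orthogonal maps fixing $w$. On the sphere, this is a polynomial in $w\cdot x$ of degree at most $4J$. Every $h\in\mathcal H_s$ therefore has the form
$$h(x)=\sum_{\ell\le k}\sum_{j=0}^{4J_s}c_{\ell j}(w_\ell\cdot x)^j.$$
For fixed $x$, this is a polynomial of degree at most $\Delta=4J_s+1$ in $V=k(d+\Delta)$ parameters.

Take the even integer $t=2V\lceil\log\Delta\rceil$. Let $\mathcal P$ be the span of the bounded functions $h\mapsto\Lambda(h)^t$ on $\mathcal H_s$, over all possible configurations $(x_i)$. Its dimension $N$ satisfies
$$N\le\binom{V+t\Delta}{V}\le\big(e(1+t\Delta/V)\big)^V\le C^t.$$

The points $h^a$ supplied by (8) are deterministic. Each $\Lambda(h^a)$ is a sum of independent centered subgaussian variables, so
$$\mathbb E\sup_{h\in\mathcal H_s}\Lambda(h)^t\le2\sum_{a\le N}\mathbb E\,\Lambda(h^a)^t\le\big(C2^{-s}\sqrt{t/d}\big)^t.$$
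We have $8\cdot2^skd\le t\le C2^skd(s+\log d)$. By Markov's inequality, except with probability $e^{-t}$,
$$\sup_{h\in\mathcal H_s}|\Lambda(h)|\le C2^{-s/2}\sqrt{k(s+\log d)}.$$
Summing the bounds and the failure probabilities over $s$ proves (9).

The theorem is trivial if $y$ is constant. Otherwise take $\lambda=(y-\bar y\mathbf 1)/|y-\bar y\mathbf 1|$. By Cauchy–Schwarz, (9) and scaling,
$$|y-\bar y\mathbf 1|-|y-(f(x_i))_i|\le\Lambda(f)\le C\operatorname{Lip}_{S^{d-1}}(f)\sqrt{k\log d}.$$
This proves Theorem 2. ∎
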